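# Periodic modules with unequal parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the canonical basis of a periodic module over an affine Hecke algebra consists of finite sums of alcoves, for every root system, every parabolic subset and every positive weight function. We also find the lowest term of each basis element.

## 0. Introduction

Fix a root system $R$ with set of simple roots $I$, a proper subset $J\subset I$, and a positive weight function $L$ on the affine Weyl group $W$. Let $H$ be the corresponding Hecke algebra. Let $\mathcal A_J$ be the set of alcoves in the region where $0<\alpha<1$ for all positive roots $\alpha$ spanned by $J$. The free $\mathbb Z[q^{\pm1}]$-module $M$ on $\mathcal A_J$ is an $H$-module, called the periodic module. A completion of $M$ carries an involution, hence a canonical basis $\{A_\le\}$. For constant $L$ these objects are due to Lusztig [L3, L4], who conjectured in [L4, 12.7] that $A_\le\in M$.

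The case $J=\emptyset$ goes back to [L1]; see [G] for the related lowest cell with unequal parameters. Varagnolo [V] proved the conjecture in type $A$, using Schur duality and Kashiwara's bases. For constant $L$ it follows in all types from the work of Bezrukavnikov and Mirković [BM], through the dictionary of [L4]; compare [BL, 1.3]. For unequal parameters the module $M$ is studied in [GLP], and the cell theory in rank two is worked out in [GP1, GP2]. In higher rank we know of no finiteness result for such parameters with $J\ne\emptyset$. Positivity fails there, and Lusztig's conjectures P1–P15 are open.

In Theorem 5.5 we prove finiteness for all $R$, $J$ and $L$, in the form
$$A_\le=A+\sum_{\check A<B<A}p_{BA}B\ \pm\ q^{-a}\check A,\qquad p_{BA}\in\sum_{0<i<a}\mathbb Zq^{-i}.\tag{0.1}$$
Here $A\mapsto\check A$ is a permutation of $\mathcal A_J$, and $a$ is the explicit integer (1.3.1). The new case is that of non-constant $L$. For constant $L$ we get a proof which does not use [BM].

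The involution is determined by its formal properties only up to a scalar series, which we fix explicitly in 2.4. Any other choice multiplies all the $A_\le$ by one series. In type $A$ our choice is that of [V]. In the other types we have not compared it with Lusztig's.

The proof first reduces the theorem to the finiteness of a $W$-graph, and then to $|I\setminus J|=1$. The simply laced types follow by positivity. In the other types we find small $W$-graphs for finite parabolic subgroups which generate everything. They play the role of the vector $m_{\mathbf c}$ of [L4, V], and are analogues of lowest $K$-types. We use Geck's balanced representations [GJ] and a degree bound drawn from Opdam's Plancherel theorem, an idea found in [GP2, GLP, P]. Lemma 2.5 is a local form of the $R$-group theory of [DO2]. Section 4.2 adapts the stabilization of antispherical polynomials, for which see [S, BL].

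## 1. Notations

**1.1.** Let $V$ be a Euclidean space, identified with its dual and spanned by a reduced root system $R\supset R^+\supset I$. Let $Q$ be the coroot lattice, $W_0$ the Weyl group, and $W=W_0\ltimes Q$. The hyperplanes $F_{\alpha,n}=\{\alpha=n\}$, $n\in\mathbb Z$, cut $V$ into alcoves. Let $A_+$ be the fundamental alcove and $S$ the set of reflections in its walls. The group $W$ also acts on alcoves on the right, by $(wA_+)y=wyA_+$.

Let $L:S\to\mathbb Z_{>0}$ be constant on conjugacy classes. It extends to $W$ and to hyperplanes. Put $L_\alpha=L(F_{\alpha,0})$ and $L'_\alpha=L(F_{\alpha,1})$. These agree unless $\alpha$ is a long root in a component of type $C_n$, $n\geq1$. For such roots we also allow $L'_\alpha=0$; this is used in 5.2.

**1.2.** The algebra $H$ has the basis $T_w$ over $\mathbb Z[q^{\pm1}]$, with $(T_s-q_s)(T_s+q_s^{-1})=0$ and $q_s=q^{L(s)}$. Put $C_s=T_s+q_s^{-1}$. The bar involution sends $q$ to $q^{-1}$ and fixes each $C_s$. Let $\mathrm{sgn}$ be the character killing all $C_s$. We write $\deg$ for the degree in $q$, and $y_+=\max(y,0)$.

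Let $\theta_\lambda$, $\lambda\in Q$, be the Bernstein elements; for dominant $\lambda$ this is the basis element of the translation by $\lambda$. Set
$$c_\alpha(z)=\frac{(1-q^{-L_\alpha-L'_\alpha}z)(1+q^{L'_\alpha-L_\alpha}z)}{(1-z)(1+z)}.$$
For $\alpha\in I$ and $s=s_\alpha$ put $\tau_s=C_s-q_sc_\alpha(\theta_{-\alpha^\vee})$. By [L2],
$$\theta_\lambda\tau_s=\tau_s\theta_{s\lambda},\qquad \tau_s^2=q_s^2c_\alpha(\theta_{\alpha^\vee})c_\alpha(\theta_{-\alpha^\vee}).$$

**1.3.** Let $R_J$, $W_J$, $\rho_J$ be the root system, Weyl group and half sum of positive roots attached to $J$. Let $W^J$ be the set of shortest representatives of $W_J\backslash W_0$, and $N=|W^J|$. Put
$$\Phi=R^+\setminus R_J,\qquad \nu=\sum_{\alpha\in\Phi}L_\alpha,\qquad h=\sum_{\alpha\in R_J^+}\tfrac12(L_\alpha+L'_\alpha)\alpha,\qquad h_\alpha=h(\alpha^\vee).$$
The lattice $\Lambda=Q/\mathbb ZR_J^\vee$ embeds by projection in the orthogonal complement $V^J$ of $J$. Let $\mathcal O=\mathbb Z[q^{\pm1}][\Lambda]$, with monomials $x^\lambda$ and fraction field $\mathbb K$. The bar involution fixes $x^\lambda$. The involution $*$ inverts $x^\lambda$ and fixes $q$. Set
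$$t(\lambda)=(-1)^{2\rho_J(\lambda)}q^{-h(\lambda)}x^\lambda,\qquad c=\prod_{\alpha\in\Phi}c_\alpha(t(-\alpha^\vee)),$$
$$a=\sum_{\alpha\in\Phi}\big(\max(|h_\alpha-L_\alpha|,L'_\alpha)-|h_\alpha|\big).\tag{1.3.1}$$
Thus $c$ is a ratio of products of binomials $1\pm q^kx^{-\alpha^\vee}$. Let $c^-$ be the part with $k<0$.

The longest element of $W_J$ permutes $\Phi$ and changes the sign of $h_\alpha$. Hence
$$\bar c=q^{2\nu}\prod_{\alpha\in\Phi}c_\alpha(t(\alpha^\vee)),\qquad \deg c=a-\nu,\qquad\deg\bar c=a+\nu.\tag{1.3.2}$$

## 2. Periodic modules

**2.1.** Fix $\xi\in V$, and let $R_\xi$ be the set of roots vanishing on $\xi$. The hyperplanes parallel to $\xi$ define an affine Weyl group $W_\xi$, with Hecke algebra $H_\xi$ and fundamental alcove $\Sigma_\xi\supset A_+$. Let $\Omega_\xi$ be the group of elements of $W$ which preserve $\Sigma_\xi$ and whose linear part fixes $\xi$.

The *positive side* of a parallel hyperplane is the one not containing $\Sigma_\xi$. For any other hyperplane it is the side to which $\xi$ points. A reflection is *lowering* if it moves the given alcove from the positive to the negative side. The *height* of an alcove is the value of $\xi$ at its barycenter.

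Let $\mathbb M_\xi$ be the free $\mathbb Z[q^{\pm1}]$-module on all alcoves. Put $AT_s=As$ if $As$ is on the positive side of the common wall, and $AT_s=As+(q_s-q_s^{-1})A$ otherwise.

Call an alcove $B\subset\Sigma_\xi$ *$n$-far* if $\alpha<-n$ on $B$ whenever $\alpha(\xi)>0$. On any bounded set our orientation points away from a sufficiently far $B$. Hence $\mathbb M_\xi$ is a right $H$-module. It is free of rank one on any alcove. There is a commuting left action of $H_\xi$, with $T_wA=wA$ for $A\subset\Sigma_\xi$.

**Lemma.** *There is a map $\iota_0$ from $\mathbb M_\xi$ to its completion for the height, semilinear for both actions and commuting with $\Omega_\xi$, with the following property. For $A\subset\Sigma_\xi$, the alcoves in $\iota_0(A)-A$ have smaller height than $A$ and come from $A$ by successive lowering reflections.*

*Proof.* For any alcove $Z$, the alcoves in $Z\bar T_w-Zw$ come from $Zw$ by lowering reflections. Indeed, let $w=sw'>w'$. Then $Z\bar T_w=(Zs)\bar T_{w'}$, unless $Zs$ is on the positive side of the common wall of $Z$ and $Zs$. In that case we must subtract $(q_s-q_s^{-1})Z\bar T_{w'}$, and $Zw'$ is a lowering reflection of $Zw$. Now use induction.

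Define $\iota_B(BT)=B\bar T$ for $T\in H$. Fix any alcove $A$. If $B$ is far enough and $A=Bw$, then $A=BT_w$, so $\iota_B(A)=B\bar T_w$. Suppose that $B'=Bs$ is also far and lies on the negative side of the common wall $F$. Then
$$\iota_{B'}(A)-\iota_B(A)=-(q_s-q_s^{-1})B'\bar T_w .$$
These terms are no higher than the mirror image of $A$ in $F$, whose height tends to $-\infty$. The $n$-far alcoves fill a convex set, so $\iota_0=\lim\iota_B$ exists.

For a simple reflection $s'$ of $W_\xi$ we may take $B$ adjacent to its wall. Then $T_{s'}B=BT_s$ for some $s$, which gives left semilinearity. Finally, if $A\subset\Sigma_\xi$, the first lowering reflection cannot be parallel to $\xi$. ∎

**2.2.** Suppose $R_\xi=R_J$, and put $M_\xi=\mathrm{sgn}\otimes_{H_\xi}\mathbb M_\xi$. It has the basis $\mathcal A_J$, and
$$AC_s=As+q_s^{-1}A,\qquad As+q_sA,\qquad\text{or}\quad 0,$$
according as $As\in\mathcal A_J$ is on the positive side, $As\in\mathcal A_J$ is on the negative side, or $As\notin\mathcal A_J$. Replacing $\xi$ by $-\xi$ applies the bar to these matrices.

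The group $\Omega_\xi\simeq\Lambda$ acts freely on $\mathcal A_J$ and commutes with $H$. So $M_\xi$ is free over $\mathcal O$ on the alcoves $wA_+$, $w\in W^J$. Let $(\ ,\ )$ be the form, $*$-linear in the second variable, for which this basis is orthonormal. The $T_s$ are self-adjoint.

Write $B<A$ if the barycenter of $A$ minus that of $B$ projects to a nonzero element of the cone in $V^J$ spanned by the $\alpha^\vee$ with $\alpha(\xi)>0$. Intervals are finite.

We put $M=M_\xi$ for dominant $\xi$. Every $M_\xi$ is carried by $W_0$ to a module of this kind, for another $J$.

In $M$ we have $A_+\theta_\lambda=t(\lambda)A_+$: for dominant $\lambda$, count the parallel hyperplanes between $A_+$ and $A_++\lambda$. Also $A_+\bar T_w=wA_+$ for $w\in W^J$. So $M$ is induced from a Steinberg character, and the $\theta_\lambda$ act triangularly with weights $t\circ w$, $w\in W^J$.

The vectors killed by all $C_s$ with $s\in W_0$ are the multiples of
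$$m_0=\sum_{w\in W^J}(-1)^{\ell(w)}q^{L(w)}\,wA_+ .$$
Write $m_0=\sum b_wA_+\tau_w$ over $\mathbb K$, where $\tau_w$ is the product along a reduced expression. If $w<ws_\alpha$ are both in $W^J$, the relation $m_0C_{s_\alpha}=0$ gives $b_w=-q^{L_\alpha}c_\alpha(t(w\alpha^\vee))\,b_{ws_\alpha}$. Descending from the longest element and using (1.3.2), we get
$$m_0=\bar c\,A_++(\text{eigenvectors of the other weights}).\tag{2.2.1}$$

**2.3.** A prime element of $\mathcal O$ is *toric* if it divides some $1-q^kx^\lambda$ with $\lambda\ne0$. It is then a cyclotomic polynomial in a monomial. It is *vertical* if $k=0$. We write $M_{\mathfrak p}$ for the localization at a prime $\mathfrak p$, and $M(\mathfrak p)=M_{\mathfrak p}/\mathfrak pM_{\mathfrak p}$.

**Lemma.** *The module $M\otimes\mathbb K$ is absolutely irreducible, and so is $M(\mathfrak p)$ for $\mathfrak p$ not toric.*

*Proof.* An element $w\ne1$ of $W^J$ has $w\lambda\ne\lambda$ in $\Lambda$ for some $\lambda\in Q$. So the weight $t$ has multiplicity one. A nonzero submodule contains an eigenvector of some weight $t\circ w$. Apply the $\tau_s$ along a reduced expression of $w^{-1}$. Only values $c_\alpha(t(\pm\alpha^\vee))$ with $\alpha\in\Phi$ occur, and these are finite and nonzero. So the submodule contains $A_+$, which generates. ∎

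**2.4.** Choose a total group order $\prec$ on $\Lambda$ for which $\alpha^\vee\succ0$ whenever $\alpha(\xi)>0$. By default it is the order defined by a generic $\xi\in V^J$. Let $\mathcal R$ be the domain of series $\sum f_\lambda x^\lambda$, $f_\lambda\in\mathbb Q[q^{\pm1}]$, whose support contains no infinite increasing sequence. Let $\mathcal R^-$ be the subring where $f_\lambda\in\mathbb Q[q^{-1}]$. An operator is *triangular* if it sends each $A$ to $A$ plus a sum over the $B<A$.

A triangular semilinear involution of $M_\xi\otimes\mathcal R$ has a unique fixed basis of the form $A+\sum_{B<A}q^{-1}\mathbb Q[q^{-1}]B$, by the usual Kazhdan–Lusztig argument. More generally, call $P\in GL_N(\mathcal R^-)$ a *frame* if $P\equiv1\bmod q^{-1}$ and the matrices of the $C_s$ in the basis $\{P(A)\}$ are bar invariant. These matrices are its *$W$-graph*. The $W$-graph is *finite* if its entries are finite sums.

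**Lemma.**

1. *$M_\xi$ has a triangular frame, which does not depend on $\prec$.*
2. *Two frames satisfy $P_1=fP_2$, where $f$ is the $N$-th root of $\det P_1/\det P_2$ with highest term $1$. So they have the same $W$-graph.*
3. *$M\otimes\mathcal R$ has a unique semilinear involution $\iota$ fixing $c^-m_0$. It is triangular, with integer coefficients.*

*Proof.* (1) The map $\iota_0$ induces a triangular semilinear map on $M_\xi\otimes\mathcal R$. By Lemma 2.3 its square is a scalar $g$. This scalar is triangular, and $\bar g=g$ since it commutes with $\iota_0$. So $g^{-1/2}\iota_0$ is a triangular involution.

(2) Let $X=P_2^{-1}P_1$. Its determinant is a unit of $\mathcal R^-$ congruent to $1$, so it has highest term $1$. Put $Y=X/f$. Both $Y$ and $\bar Y$ intertwine the two $W$-graphs and have determinant $1$. Lemma 2.3 gives $\bar Y=\pm Y$. Since $Y\equiv 1$, we get $Y=1$.

(3) We have $\iota_0(c^-m_0)=gc^-m_0$, with $g$ triangular and integral. Take $\iota=g^{-1}\iota_0$. Its square is a scalar fixing $c^-m_0$, hence is $1$. Uniqueness follows from Lemma 2.3. ∎

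We define $\{A_\le\}$ to be the fixed basis of $\iota$. In particular, the $W$-graph of $M$ has integer coefficients.

**2.5.** A nonzero semilinear endomorphism $\iota'$ of $M\otimes\mathbb K$ exists, because it solves linear equations which are solvable over $\mathcal R$. For dominant $\lambda$ the adjoint of $\theta_\lambda$ is $\bar\theta_{-\lambda}$. Hence $e=\iota'(A_+)$ satisfies
$$(m\theta_\lambda,e)=t(\lambda)(m,e),\qquad (m_0,e)=\bar c\,(A_+,e),\tag{2.5.1}$$
the second identity by (2.2.1).

**Lemma.** *Let $\mathfrak p$ be vertical.*

1. *Some scalar multiple of $\iota'$ is a bijection of $M_{\mathfrak p}$.*
2. *The generalized $t$-weight space of $M(\mathfrak p)$ has dimension at most $2$ and meets every nonzero submodule.*
3. *A submodule of $M_{\mathfrak p}$ not contained in $\mathfrak pM_{\mathfrak p}$ contains $\mathfrak pM_{\mathfrak p}$. It equals $M_{\mathfrak p}$ if the dimension in (2) is $1$, or if $c$ has a pole along $\mathfrak p$.*

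*Proof.* (1) Scale $\iota'$ to be regular and nonzero modulo $\mathfrak p$. By Lemma 2.3, $\overline{(\iota'm,\iota'm')}=g(m,m')$ for a scalar $g$. The form is anisotropic on $M(\mathfrak p)$, since it is positive definite for real $q$ and unitary $x$, and such points are dense in the divisor. So $g$ is a unit at $\mathfrak p$.

(2) With this scaling $e$ generates $M_{\mathfrak p}$. So the eigenform $(\cdot,e)$ is nonzero on every nonzero submodule of $M(\mathfrak p)$.

Suppose $t\circ w\equiv t$ with $w\in W^J$. Then $w^{-1}h=h$. Now $h$ is a strictly positive combination of $J$, and $w^{-1}J\subset R^+$. So $w$ permutes $J$, and it is determined by its action on $\Lambda$. Let $\mathfrak p$ be a polynomial in $x^{\lambda_0}$. Then $w-1$ maps $\Lambda$ into $\mathbb Q\lambda_0$. So $w$ acts as the identity or as the reflection along $\lambda_0$.

(3) For each $w\ne1$ in $W^J$ choose $\lambda_w$ such that $t(\lambda_w)-t(w\lambda_w)$ has minimal order at $\mathfrak p$. This order is $1$ for the reflection just found, if it occurs, and $0$ otherwise. The element $\prod_w(\theta_{\lambda_w}-t(w\lambda_w))$ acts as $m\mapsto g'(m,e)A_+$. Here $g'$ is regular at $\mathfrak p$, and $g'(A_+,e)$ has order at most $1$.

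The submodule contains an $m$ with $(m,e)$ a unit, so it contains $g'M_{\mathfrak p}$. If the dimension in (2) is $1$, then $g'$ is a unit. If $c$ has a pole, then $(A_+,e)$ is not a unit by (2.5.1), and again $g'$ is a unit. ∎

## 3. Two reductions

**3.1. Proposition.** *Suppose that the $W$-graph of $M$ is finite. Then the $A_\le$ lie in $M$, their coefficients have no common factor in $\mathcal O$, and (0.1) holds. They form a basis of $M\cap\iota(M)$. The elements $\pm q^{-a}\overline{A_\le}$, with the bar applied to the coefficients, form a frame of $M_{-\xi}$.*

*Proof. Step 1.* The $W$-graph makes $\mathcal O^N$ an $H$-module. Let $P:\mathcal O^N\to M$ be an intertwiner whose entries have no common factor, scaled to have degree $0$. If $P_0$ is a triangular frame, then $P=fP_0$ with $f\in\mathcal R^-$. So $P\equiv f_0\bmod q^{-1}$ for some nonzero $f_0\in\mathbb Z[\Lambda]$.

By Lemma 2.3, every prime factor of $\det P$ is toric. The non-vertical ones have a unit as leading coefficient in $q$. So the vertical part of $\det P$ is $f_0^N$. By Lemma 2.5(3), each vertical prime occurs in $\det P$ fewer than $N$ times. Hence $f_0$ is a unit, and we may assume $P\equiv1$.

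*Step 2.* Now $\det P$ is a product of cyclotomic polynomials in monomials $q^{-k}x^{\lambda}$ with $k>0$. We claim that $\lambda\prec0$.

Suppose some factor $\mathfrak d$ has $\lambda\succ0$, and let $p$ be an entry of $P$. Then $r=p^N/\mathfrak d$ lies in $\mathcal R^-$, because $\det P=f^N\det P_0$. For some $n>0$ the series $(1-q^{-nk}x^{n\lambda})r$ is finite. So $r_{\mu-n\lambda}=q^{nk}r_\mu$ for almost all $\mu$. The degrees of the $r_\mu$ are bounded above, and the support has no infinite increasing sequence. Hence $r$ is finite. So $\mathfrak d$ divides every entry of $P$, a contradiction.

This holds for every generic dominant $\xi$. So $\det P$ is triangular, and $P$ is a triangular frame. Let $\iota_P$ be its involution. Since $\det P$ and $\overline{\det P}$ are coprime, $M\cap\iota_P(M)=P(\mathcal O^N)$.

*Step 3.* Let $q^{-d}P_d$ be the term of $P$ of lowest degree, and let $G$ be the Gram matrix of the frame. By Lemma 2.3, $\bar G=gG$ for a scalar $g$. We have $\det G=\det P\,(\det P)^*$, and $(\det P)^*$ is a unit times $\overline{\det P}$. So $g$ is a unit.

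Compare leading terms, using $G\equiv1$. The Gram matrix of $P_d$ is $q^{-2d}g$, and positivity forces it to be $1$. Since $P_d$ has integer coefficients, it is a signed permutation $A\mapsto\pm\check A$. Moreover,
$$(\iota_Pm,\iota_Pm')=q^{-2d}\,\overline{(m,m')}.\tag{3.1.1}$$
The matrix $q^{-d}\bar PP_d^{-1}$ has determinant $(\det P)^*$. So it is a frame of $M_{-\xi}$, triangular for the opposite order by Lemma 2.4(2). This gives (0.1), with $d$ in place of $a$.

*Step 4.* It remains to show that $\iota_P=\iota$ and $d=a$. Write $\iota_Pm_0=gm_0$. Then $g$ is triangular, $g\bar g=1$, and the poles of $g$ divide $\overline{\det P}$. So $g=f/\bar f$, where $f$ is a product of cyclotomic polynomials in monomials $q^{-k}x^{-\lambda}$ with $k>0$, $\lambda\succ0$. By (2.5.1) and (3.1.1),
$$\bar c\,(A_+,\iota_PA_+)=q^{-2d}\bar g.\tag{3.1.2}$$

Let $\mathfrak q$ be any prime of this last kind, and $\mathfrak p=\bar{\mathfrak q}$, so that $\mathfrak p^*=\mathfrak q$ up to a unit. The matrix $P$ is invertible at $\mathfrak p$ and nonzero modulo $\mathfrak q$. Since $A_+$ generates $M$, the vector $\iota_PA_+$ is regular and nonzero modulo $\mathfrak q$. So $(\cdot,\iota_PA_+)$ is a nonzero $t$-eigenform on $M(\mathfrak p)$.

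The weight $t$ has multiplicity one in $M(\mathfrak p)$. To see this, let $\eta$ be the positive multiple of $\xi$ with $\eta(\lambda)=k$. If $t\circ w\equiv t$, then $w^{-1}(\eta-h)=\eta-h$. Pair with $\eta$ and use $(\eta,w^{-1}h)\ge0=(\eta,h)$. We get $w\eta=\eta$, so $w=1$.

Therefore $(A_+,\iota_PA_+)$ is a unit at $\mathfrak p$. By (3.1.2), $c$ and $f$ have the same order at $\mathfrak q$. So $f=c^-$, and $\iota_P$ fixes $c^-m_0$.

Finally apply $*$ to (3.1.2) and compare highest terms for $\prec$. We get $2\nu=-2d+2\deg\bar f$. Since $\deg\bar f=\deg\bar c=a+\nu$, we have $d=a$. ∎

**3.2. Proposition.** *If the $W$-graph is finite whenever $R$ is irreducible and $|I\setminus J|=1$, then it is always finite.*

*Proof.* Components of $R$ contained in $R_J$ play no role. So assume $|I\setminus J|\ge2$. The roots in $\Phi$ cut $V^J$ into chambers. Let $\zeta$ be a generic point of a wall, and let $\xi_\pm$ lie in the two adjacent chambers. The system $R_\zeta$ has rank $|J|+1$. Let $M'_\pm$ be its periodic modules attached to $J$ and $\xi_\pm$. Then
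$$M_{\xi_\pm}=M'_\pm\otimes_{H_\zeta}\mathbb M_\zeta,$$
where the alcove $wA$, with $w\in W_\zeta$ and $A\subset\Sigma_\zeta$, corresponds to $w\Sigma_\zeta\otimes A$.

Proposition 3.1 for $R_\zeta$ gives an $H_\zeta$-module $\Gamma$ with a finite $W$-graph, and maps $P_+=P:\Gamma\to M'_+$ and $P_-=q^{-a'}\bar P:\Gamma\to M'_-$. Here $a'$ is the integer (1.3.1) for $R_\zeta$. Up to a signed permutation both maps are frames.

The group $\Lambda$ acts on $M'_\pm$, twisting $H_\zeta$ by diagram automorphisms, and it acts on $\mathbb M_\zeta$ through $\Omega_\zeta$. There is only one finite frame without common factor, so $P_\pm$ are $\Lambda$-equivariant. Hence $\Gamma\otimes_{H_\zeta}\mathbb M_\zeta$ is an $H$-module, free of rank $N$ over $\mathcal O$, with maps $P_\pm\otimes1$ to $M_{\xi_\pm}$.

By Lemma 2.1, $\iota_0$ acts on the completion of this module for the $\zeta$-height, and it is unitriangular for that height. The proof of Lemma 2.4(1) gives a frame $\tilde P$ whose entries have finitely many terms above any $\zeta$-height.

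Order $\Lambda$ lexicographically, first by $\zeta$ and then by $\xi_\pm$. For this order $(P_\pm\otimes1)\tilde P$ is a frame of $M_{\xi_\pm}$, up to a signed permutation. By Lemma 2.4(2), the $W$-graphs of $M_{\xi_+}$ and $M_{\xi_-}$ are the same formal series, up to a $\Lambda$-equivariant signed permutation.

Any two chambers are joined by a sequence of wall crossings. So the support of each entry of the $W$-graph of $M$ is bounded above for every generic $\xi$. It is therefore finite. ∎

## 4. Maximal parabolic subsets

**4.1.** From now on $R$ is irreducible and $I\setminus J$ has one element, with fundamental weight $\omega$. Then $\omega$ identifies $\Lambda$ with $\mathbb Z$. Let $x$ be the positive generator. We have $t(-\alpha^\vee)=q^{h_\alpha}z^{\omega(\alpha^\vee)}$, with $z=\pm x^{-1}$.

Let $\delta$ be the constant function $1$ on $V$, and let $\alpha_s$, $s\in S$, be the affine simple roots. The map $wA_+\mapsto\omega\circ w$ identifies $\mathcal A_J$ with $W_0\omega+\mathbb Z\delta$. Write $[\mu]$ for the alcove attached to $\mu$, and $\mu_s=\langle\mu,\alpha_s^\vee\rangle$. Then $x[\mu]=[\mu+\delta]$. The action of $C_s$ on $[\mu]$ is given by the three cases of 2.2, for $\mu_s<0$, $\mu_s>0$ and $\mu_s=0$ respectively.

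**4.2. Proposition.** *If $L$ is constant, the $W$-graph is finite.*

*Proof.* We may take $L=1$. We first show that the $W$-graph has nonnegative coefficients.

The antispherical module has the dominant alcoves as a basis. Let $\underline N_A$ be its Kazhdan–Lusztig basis [S]. The $C_s$ act on this basis with coefficients in $\mathbb N[q^{\pm1}]$, by [KL]. Let $\Psi$ be the $H$-map to $M$ sending $A_+$ to $m_0$. The $\Psi(\underline N_A)$ are fixed by the triangular involution $\iota_1$ which fixes $m_0$.

We use the following fact. If $wA_+$ is dominant and $y\le w$, then $y(0)$ lies in the convex hull of $W_0w(0)$. So no alcove in $\Psi(A)$ or $\Psi(\underline N_A)$ is higher than $A$ by more than a fixed constant.

Take a nonzero dominant $\lambda\in Q\cap V^J$. By (2.2.1), $x^{-n\lambda}m_0\theta_{n\lambda}$ tends to $\bar cA_+$ as $n\to\infty$. Let $B$ be dominant for $R_J$, and apply the product of the $T_s^{\pm1}$ along a minimal gallery from $A_+$ to $B$. We get
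$$\bar c^{-1}x^{-n\lambda}\Psi(B+n\lambda)\longrightarrow\psi(B),$$
where $\psi:\mathbb M_\xi\to M$ is the projection. Note that $\psi(B)=B$ if $B\in\mathcal A_J$, and $\psi(B)\equiv0\bmod q^{-1}$ otherwise.

Fix $A$ dominant for $R_J$. Consider the $B$ above a given height such that $B+n\lambda$ occurs in $\underline N_{A+n\lambda}$ or in $\underline N_{A+n\lambda}C_s$. By the fact above they lie in a finite set independent of $n$. Hence, above any given height and for large $n$, the element
$$m_n(A)=\bar c^{-1}x^{-n\lambda}\Psi(\underline N_{A+n\lambda})$$
has coefficients in $\mathbb Z[q^{-1}]$ and is congruent to $\psi(A)$ modulo $q^{-1}$. It is fixed by the triangular involution $\bar c^{-1}\iota_1\bar c$. So it tends to the fixed basis element indexed by $A$ if $A\in\mathcal A_J$, and to $0$ otherwise. Passing to the limit in $\underline N_{A+n\lambda}C_s$ proves nonnegativity.

Let $X$ be the matrix of $\sum_sC_s$ in the frame. Each $\operatorname{tr}X^r$ is a Laurent polynomial, since it can be computed in the basis of alcoves. By Lemma 2.3 the graph of nonzero entries of $X$ is strongly connected. So each entry, multiplied by some monomial, is bounded coefficientwise by some $\operatorname{tr}X^r$. It is therefore finite. ∎

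**4.3. Lemma.** *The matrix of every $T_w$ on $M$ has degree at most $a$.*

*Proof.* For real $q>1$ and $|x|=1$, the module $M$ specializes to the unitary representation induced from a twisted Steinberg representation. Opdam's Plancherel theorem ([O, Theorem 4.43], see also [DO1, 4.1]) writes the trace $T_w\mapsto\delta_{w,1}$ as an integral of tempered characters against a positive measure. On our family this measure is
$$C\Big(\sum_{y\in W_\xi}q^{-2L(y)}\Big)^{-1}q^{-2\nu}|c|^{-2}\,dx,$$
with $C>0$ independent of $q$.

Apply this to $T_wT_{w^{-1}}$, which has trace $1$. With the Hilbert–Schmidt norm, we find that $\int\|T_w\|^2q^{-2\nu}|c|^{-2}dx$ stays bounded as $q\to\infty$. By (1.3.2), $q^{2a-2\nu}|c|^{-2}$ has a positive limit for almost all $x$. Conclude by Fatou's lemma. ∎

**4.4.** Assume that $-1\in W_0$. Let $K\subsetneq S$, with group $W_K$, longest element $w_K$ and Hecke algebra $H_K$. Let $E$ be an $H_K$-module with a finite basis $\{\gamma\}$ and subsets $I_\gamma\subset K$. We assume that $\gamma C_s=(q_s+q_s^{-1})\gamma$ for $s\in I_\gamma$. For $s\in K\setminus I_\gamma$ we assume that $\gamma C_s$ is a combination, with bar invariant coefficients, of the $\gamma'$ with $s\in I_{\gamma'}$.

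We call $E$ a *seed* if the following hold.

- **(a)** $E$ is absolutely irreducible. The $T_s$ are self-adjoint for a symmetric form whose Gram matrix is congruent modulo $q^{-1}$ to a positive definite rational matrix.
- **(b)** Exactly one pair $(\mu,\gamma_0)$, with $\mu\in W_0\omega$, satisfies $\mu_s\ge0$ for all $s\in K$ and $\mu_s>0$ for all $s\in I_{\gamma_0}$.
- **(c)** $T_{w_K}$ acts on $E$ by the scalar $\epsilon_Eq^a\,\mathrm{sgn}(T_{w_\mu})$. Here $\epsilon_E=\pm1$, and $w_\mu$ is the longest element of the stabilizer of $\mu$ in $W_K$.

For a character $E$, condition (a) is automatic. Condition (c) then says that $a=\sum\pm L(F)$, summed over the hyperplanes of the reflections in $W_K$ which move $\mu$. The sign is that of the character at $q=1$, and $\epsilon_E$ is the product of these signs.

Let $n_E$ be the coefficient of $\alpha_0$ in $\mu-w_K\mu$.

**Proposition.** *Suppose that a seed exists, and let $x_0$ range over $\pm1$.*

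1. *If two seeds give different values of $\epsilon_Ex_0^{n_E}$, then $c$ has no pole at $x_0$.*
2. *Suppose that for each $x_0$, either $c$ has a pole at $x_0$ or two such seeds exist. Then the $W$-graph is finite.*

*Proof. Step 1.* Let $E$ be a seed. The span of a $W_K$-orbit in $\mathcal A_J$ is induced from the sign character of the stabilizer of its $K$-dominant element $\mu'$. Through the coefficient of $[\mu']$, maps from $E$ to this span correspond to linear forms killing $EC_s$ for all $s\in K$ with $\mu'_s=0$. By (b) there is, up to a scalar, a unique $H_K$-map $\varphi:E\to M$. We normalize it so that $[\mu]$ has coefficient $\delta_{\gamma\gamma_0}$ in $\varphi(\gamma)$.

We have $[w_K\mu]T_{w_K}=\mathrm{sgn}(T_{w_\mu})[\mu]$. By (c), $[w_K\mu]$ has coefficient $\epsilon_Eq^{-a}\delta_{\gamma\gamma_0}$ in $\varphi(\gamma)$.

Let $a_E$ be the largest degree of the matrices of the $T_w$ on $E$. Every alcove of the orbit has the form $[w_K\mu]T_w$. By self-adjointness, $d=\max_\gamma\deg\varphi(\gamma)$ satisfies $d\le a_E-a$.

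By (a), the basis of $E$ becomes orthonormal after a change of basis over $\mathbb R[[q^{-1}]]$. Schur's orthogonality relations then show that the coefficients of $q^{a_E}$ in the matrices of the $T_w$ span all matrices; cf. [GJ, 1.4].

Let $y$ be shortest in $W_Ky$, and put $d_y=\max_\gamma\deg\varphi(\gamma)T_y$. For $w\in W_K$ we have $\varphi(\gamma T_w)T_y=\varphi(\gamma)T_{wy}$. For some $\gamma$ and $w$ the left side has degree $a_E+d_y$. By Lemma 4.3 the right side has degree at most $d+a$. Hence
$$d_y\le0.\tag{4.4.1}$$

*Step 2.* By uniqueness, $\iota\varphi(\gamma)=g\varphi(\gamma)$ for a scalar $g$ independent of $\gamma$. It is triangular, because $[\mu]$ is the highest alcove of its orbit, and $g\bar g=1$. So $\iota_E=g^{-1}\iota$ is a triangular involution fixing all $\varphi(\gamma)$. Let $P$ be its frame.

The module $E\otimes_{H_K}H$ has a bar invariant basis, congruent modulo $q^{-1}$ to the basis $\gamma\otimes T_y$. This is the Kazhdan–Lusztig argument again, as in [HY]. By (4.4.1) its images in $M$ have degree at most $0$. They are fixed by $\iota_E$, so they lie in $P(\mathbb Q[\mathcal A_J])$.

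Thus the submodule generated by $\varphi(E)$ is spanned over $\mathbb Q[q^{\pm1}]$ by $P(U_E)$, for some $\mathbb Q[x^{\pm1}]$-submodule $U_E\subset\mathbb Q[\mathcal A_J]$. By Lemma 2.3, $U_E$ has rank $N$. So $P$ has entries in $\mathbb Q(x)[q^{\pm1}]$. They have no common factor in that ring, since $\varphi(\gamma_0)$ has a coefficient equal to $1$. By Lemma 2.4(2), $P$ and $\iota_E$ are therefore the same for all seeds.

*Step 3.* The map $\kappa:[\mu']\mapsto[-\mu']$, extended by $q\mapsto q^{-1}$ and $x\mapsto x^{-1}$, is $H$-semilinear. Let $\mathfrak p=x-x_0$. By Lemma 2.5(1), $\iota_E$ is a bijection of $M_{\mathfrak p}$, since it fixes $\varphi(\gamma_0)$. So $\kappa\iota_E$ induces an $H$-linear endomorphism of $M(\mathfrak p)$.

The uniqueness of $\varphi$ gives $-w_K\mu=\mu+n_E\delta$ and $\kappa\varphi(\gamma)=\epsilon_Eq^ax^{n_E}\varphi(\gamma)$. So the submodule generated by the seed lies in the eigenspace for $\epsilon_Eq^ax_0^{n_E}$.

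If two eigenvalues differ, then $M(\mathfrak p)$ is reducible, and Lemma 2.5(3) gives (1). Moreover, by Lemma 2.5(2) the two submodules together contain the whole generalized $t$-weight space. So they contain $A_+$, and they span $M(\mathfrak p)$.

*Step 4.* Under the hypothesis of (2), the seeds generate $M(\mathfrak p)$ for every vertical $\mathfrak p$. For $x_0=\pm1$ use Step 3 or Lemma 2.5(3). For the other vertical primes the weight $t$ has multiplicity one, by the proof of Lemma 2.5(2). The seeds also generate $M(\mathfrak p)$ for $\mathfrak p$ not toric, by Lemma 2.3.

Let $U=\sum U_E$. Then $\det(P|_U)$ is a product of non-vertical toric primes, so its leading coefficient in $q$ is a unit. As $P\equiv1$, this coefficient is the determinant of the inclusion $U\subset\mathbb Q[\mathcal A_J]$. So $U=\mathbb Q[\mathcal A_J]$. The finite elements $P(A)$ thus span an $H$-submodule, and the $W$-graph is finite. ∎

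## 5. Constructing the seeds

**5.1.** Let $R$ be of type $C_n$, $n\ge1$, with $\alpha_0=\delta-2e_1$, $\alpha_p=e_p-e_{p+1}$ and $\alpha_n=2e_n$. Let $\omega=e_1+\dots+e_k$ and $l=n-k$. Then $W_0\omega$ is the set of words of length $n$ in $0,\pm1$ with $l$ zeros. Rescale the exponents so that $L(s_p)=1$ for $0<p<n$, and put $u=L(s_n)>0$ and $v=L(s_0)\ge0$.

For $1\le r\le k$ we have $h(e_r)=h_r:=k+1-2r$. The other values of $h$ on the $e_p$ are $y_p=u+v+2p$, for $0\le p<l$. Also $z=(-1)^{k-1}x^{-1}$. After cancellation,
$$c=\prod_{r=1}^k\frac{(1-q^{h_r-u-v}z)(1+q^{h_r-u+v}z)}{1-q^{2r-2}z^2}\ \prod_{p,\pm}\frac{1-q^{-k-1\pm y_p}z}{1-q^{k-1\pm y_p}z}.$$
Put $g_r=h_r+2$ for $r\le l$, and $g_r=h_r$ for $r>l$. Then $c$ has a pole at $z=1$ unless $u+v$ is one of the $g_r$. It has a pole at $z=-1$ unless $u-v$ is one of the $h_r$. Further,
$$a=ku-\binom k2+\sum_{r=1}^k(g_r-u-v)_++\sum_{r=1}^k(h_r-u+v)_+ .$$

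Choose $0\le r,r'\le k$ with $g_r\ge u+v\ge g_{r+1}$ and $h_{r'}\ge u-v\ge h_{r'+1}$, omitting the inequalities with index $0$ or $k+1$. If $v=0$, exclude the choice with $g_r=u=h_{r'+1}$. Put $i=k-r-r'$ and $j=r'-r$. Then
$$a=iu-\binom i2+jv-\binom j2+r+2\min(r,l).\tag{5.1.1}$$
We have $h_{r'+1}<g_r$ and $-h_{r'}<g_r$ whenever these terms are defined. Hence $i,j\ge-1$, and the value $-1$ occurs only if $1\le r\le l$. If it occurs twice, then $r\ge2$. Let $e$ be the number of times it occurs.

Form a word $\mu$ from the following blocks, in this order:

- a block of $j$ letters $-1$, or the block $(0,-1)$ if $j=-1$;
- $\min(r,l)-e$ blocks $(1,0,-1)$;
- $(r-l)_+$ blocks $(1,-1)$, and $(l-r)_+$ blocks $(0)$;
- a block of $i$ letters $1$, or the block $(1,0)$ if $i=-1$.

This word lies in $W_0\omega$. Let $K$ consist of the $s_p$ acting inside a block, together with $s_0$ if $j\neq0$ and $s_n$ if $i\ne0$. Let $E$ be the character with $I_{\gamma_0}=\{s\in K:\mu_s>0\}$.

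The inequalities in (b) force the two end blocks and the blocks of length three. After these, either no zero or no nonzero letter remains. So (b) holds.

In (c), the first block contributes $jv-\binom j2$, plus $3$ if $j=-1$. The last block is similar. The blocks $(1,0,-1)$ and $(1,-1)$ contribute $3$ and $1$. The total is (5.1.1). So $E$ is a seed, and
$$\epsilon_Ex_0^{n_E}=(-1)^{\binom i2+\binom j2}x_0^{\,j}.$$

Let $z_0=(-1)^{k-1}x_0$. If $u+v$ is one of the $g_r$, there are two choices of $r$; take $r'$ maximal. The pair $(i,j)$ changes to $(i-1,j-1)$, and the sign above is multiplied by $-z_0$. If $u-v$ is one of the $h_r$, there are two choices of $r'$; take $r$ minimal. The pair changes to $(i-1,j+1)$, and the sign is multiplied by $z_0$. So Proposition 4.4(2) applies, and the $W$-graph is finite.

**5.2.** Let $R$ be of type $B_n$. Take $v=0$ in 5.1, so that $T_0^2=1$. The elements $T_0T_1T_0,T_1,\dots,T_n$ generate the Hecke algebra of type $B_n$, with arbitrary weights.

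Rescale $[\mu]$ by $(-1)^{\mu(0)}$. Then $T_0$ acts by $[\mu]\mapsto-[s_0\mu]$. So the module of 5.1 restricts to the periodic module of type $B_n$ if $k<n$. If $k=n$ it restricts to that module with scalars extended from $\mathbb Z[x^{\pm2}]$ to $\mathbb Z[x^{\pm1}]$. A frame remains a frame on restriction. By Lemma 2.4(2) the $W$-graph is finite.

**5.3.** Let $R$ be of type $G_2$ or $F_4$. Let $u$ and $v$ be the weights of the long and short roots. For $G_2$ we take $\alpha_0,\alpha_1$ long and $\alpha_2$ short, and we write $\mu$ as $(\mu_0,\mu_1,\mu_2)$. For $F_4$ we use coordinates, with
$$\alpha_0=\delta-e_1-e_2,\quad\alpha_1=e_2-e_3,\quad\alpha_2=e_3-e_4,\quad\alpha_3=e_4,\quad\alpha_4=\tfrac12(e_1-e_2-e_3-e_4).$$
Here $L_\alpha=L'_\alpha$, so
$$a=\tfrac12\sum_{\alpha\in\Phi}(2L_\alpha-|h_\alpha|)_+ .$$
The order of $c$ at $z_0=\pm1$ is $\#\{h_\alpha=2L_\alpha\}-\#\{h_\alpha=0\}$, counted over the $\alpha\in\Phi$ with $z_0^{\omega(\alpha^\vee)}=1$.

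The $h_\alpha$ are listed below. The subscript is $\omega(\alpha^\vee)$, and $\langle y\rangle$ stands for the three values $0,\pm y$.

| $R$, $J$ | long roots | short roots |
|---|---|---|
| $G_2$, 1 | $(\pm u)_1$ | $(\pm3u)_1,\ 0_2$ |
| $G_2$, 2 | $(\pm v)_1,\ 0_2$ | $(\pm v)_3$ |
| $F_4$, 123 | $(\pm v,\pm(2u+v),\pm(4u+v))_1$ | $(\pm(4u+v)\pm(2u+v)\pm v)_1,\ 0_2$ |
| $F_4$, 234 | $(\pm(u+2v)\pm(u+v)\pm u)_1,\ 0_2$ | $(\pm2u,\pm(2u+2v),\pm(2u+4v))_2$ |
| $F_4$, 124 | $(\langle2u\rangle\pm v)_1,\ \langle2u\rangle_2$ | $(\langle4u\rangle\pm v)_1,\ \langle4u\rangle_2,\ (\pm v)_3$ |
| $F_4$, 134 | $(\langle2v\rangle\pm u)_1,\ \langle2v\rangle_2,\ (\pm u)_3$ | $(\langle2v\rangle\pm2u)_2,\ \langle2v\rangle_4$ |

Summing, $a$ is the largest of the linear forms in the next table. Each form is the largest on the stated range of $v/u$.

| $R$, $J$ | $v/u$ | $a$ | $K$ | $\mu$ | $n_E$ |
|---|---|---|---|---|---|
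| $G_2$, 1 | $\le3/2$ | $u+v$ | 02 | $(1,-1,1)$ | 1 |
| | $\ge3/2$ | $3v-2u$ | 12 | $(-1,0,1)$ | 0 |
| $G_2$, 2 | $\le2$ | $3u$ | 01 | $(1,1,-3)$ | 2 |
| | $\ge2$ | $u+v$ | 02 | $(1,-2,3)$ | 1 |
| $F_4$, 123 | $\le2/3$ | $2u$ | 02 | $\frac12(-1,-1,1,-1)$ | 1 |
| | $[2/3,6]$ | $3v$ | 34 | $\frac12(1,-1,-1,1)$ | 0 |
| | $\ge6$ | $4v-6u$ | 0123 | $\frac12(-1,1,1,1)$ | 1 |
| $F_4$, 234 | $\le1/3$ | $4u-3v$ | 0234 | $(0,-1,1,0)$ | 1 |
| | $[1/3,1]$ | $3u$ | 12 | $(0,1,0,-1)$ | 0 |
| | $[1,3]$ | $2u+v$ | 024 | $(0,-1,0,-1)$ | 1 |
| | $\ge3$ | $2v-u$ | 23 | $(0,0,1,1)$ | 0 |
| $F_4$, 124 | $\le4/3$ | $3u+3v$ | 0134 | $\frac12(-1,-1,-3,1)$ | 2 |
| | $[4/3,2]$ | $6v-u$ | 0234 | $\frac12(1,-3,1,1)$ | 1 |
| | $\ge2$ (†) | $7v-3u$ | 1234 | $\frac12(3,1,1,1)$ | 0 |
| $F_4$, 134 | $\le1/2$ (‡) | $7u-v$ | 0123 | $(-2,1,1,0)$ | 4 |
| | $[1/2,3/2]$ | $6u+v$ | 0124 | $(-1,0,-1,-2)$ | 3 |
| | $\ge3/2$ | $3u+3v$ | 0134 | $(0,-1,-2,1)$ | 2 |

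In the unmarked rows, the seed is the character with $I_{\gamma_0}=\{s\in K:\mu_s>0\}$. Condition (c) is a count of reflections. Condition (b) is read off from the orbit $W_0\omega$. For $G_2$ this consists of the short roots or of the long roots. For $F_4$ it consists respectively of:

- the short roots;
- the long roots;
- the signed permutations of $\frac12(3,1,1,1)$ and $(1,1,1,0)$;
- the signed permutations of $(2,1,1,0)$.

The two marked rows are treated in 5.4.

By the first table, $c$ has a pole at both $z=\pm1$ unless $v/u$ is an endpoint of two ranges. At an endpoint exactly one pole disappears. It is the pole at $z=-1$ for $(J,v/u)=(234,1)$, $(124,2)$, $(134,1/2)$, and the pole at $z=1$ otherwise.

At an endpoint, the integers $n_E$ of the two seeds have different parities. So the signs $\epsilon_Ex_0^{n_E}$ differ at one point $x_0$. By Proposition 4.4(1) it is the point without a pole. Hence Proposition 4.4(2) applies.

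**5.4.** Put
$$[k]=\frac{q^{ku}-q^{-ku}}{q^u-q^{-u}},\qquad\{k\}=q^{v+ku}+q^{-v-ku}.$$
Both remaining seeds have a basis $\gamma_1,\dots,\gamma_4$. We list the nonzero $\gamma C_s$ with $s\notin I_\gamma$. The Hecke relations and the invariance of the forms are verified by substitution. At $q=1$ both modules are reflection representations twisted by a character, so they are absolutely irreducible. In both cases $T_{w_K}$ is central, and its scalar is found from its determinant.

*Row (†).* The sets $I_\gamma$ are $134,\ 24,\ 34,\ 3$, and
$$\gamma_2C_1=\gamma_3C_1=\gamma_1,\qquad\gamma_1C_2=\gamma_2,$$
$$\gamma_2C_3=\{-1\}\gamma_1-\{-2\}\gamma_3+\gamma_4,\qquad\gamma_4C_4=-[2]\gamma_1+\gamma_2+[3]\gamma_3 .$$
With $X=\{-1\}^2-3$, an invariant form is
$$q^{u-2v}\begin{pmatrix}[2]X&X&X&0\\X&[2]X&0&0\\X&0&q^{2v-u}+q^{u-2v}&\{1\}\\0&0&\{1\}&\{1\}\{-2\}\end{pmatrix}.$$
Modulo $q^{-1}$ it is the identity if $v>2u$. If $v=2u$, the lower right block becomes $\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$. So (a) holds. There is only one $K$-dominant $\mu$, and (b) holds with $\gamma_0=\gamma_4$. The element $T_{w_K}$ acts by $\pm q^{6v-6u}$, and $L(w_\mu)=3u+v$. This gives (c).

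*Row (‡).* The sets $I_\gamma$ are $013,\ 02,\ 012,\ 12$, and
$$\gamma_4C_0=\gamma_2,\qquad\gamma_2C_1=-\gamma_1+\{0\}\gamma_3+\gamma_4,\qquad\gamma_1C_2=-\gamma_2+\{-1\}\gamma_3,\qquad\gamma_3C_3=\gamma_1 .$$
An invariant form is
$$q^{-3u}\begin{pmatrix}\{0\}\{-3\}&0&\{-3\}&0\\0&[2]\{1\}\{-1\}&[2]\{1\}&\{1\}\{-1\}\\\{-3\}&[2]\{1\}&[4]&\{1\}\\0&\{1\}\{-1\}&\{1\}&\{1\}\{-2\}\end{pmatrix}.$$
Modulo $q^{-1}$ it is the identity for $v<u$, so (a) holds. The group $W_K$ is transitive on $W_0\omega$, and (b) holds with $\gamma_0=\gamma_2$. The element $T_{w_K}$ acts by $\pm q^{6u-2v}$, and $L(w_\mu)=u+v$. This gives (c).

**5.5.** We now assemble the pieces.

**Theorem.** *For every root system $R$, every proper subset $J\subset I$ and every positive weight function $L$, the elements $A_\le$ belong to $M$. They form a $\mathbb Z[q^{\pm1}]$-basis of $M\cap\iota(M)$, and they satisfy (0.1) with $a$ given by (1.3.1).*

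*Proof.* By Propositions 3.1 and 3.2, it suffices to show that the $W$-graph is finite when $R$ is irreducible and $|I\setminus J|=1$. If $R$ is simply laced of rank at least two, then $L$ is constant and Proposition 4.2 applies. Type $C_n$, including $A_1$, is treated in 5.1, and type $B_n$ in 5.2. Types $G_2$ and $F_4$ are treated in 5.3 and 5.4. ∎

**Remarks.**

1. In type $A$ with constant $L$, the basis of [V] is a finite frame. Its coefficients have no common factor, since it contains $m_{\mathbf c}$. By Lemma 2.4(2) it coincides with ours.
2. By Proposition 3.1, the canonical basis for the opposite order is also finite. Its element indexed by $\check A$ is $\pm q^{-a}\overline{A_\le}$.
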